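# Sharp spectral invariance for pseudodifferential operators with Hölder–Zygmund symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that invertibility of an operator with symbol in $C^\tau_*S^m_{1,\delta}$ does not depend on the Sobolev or Besov space on which it acts. Any $\tau>0$ and any number $N>n/2$ of frequency derivatives suffice, and no condition at spatial infinity is needed. For $m\ge0$ we determine exactly which classes $C^\sigma_*S^{-m}_{1,\delta}(M)$ contain all the inverses. We also prove $L^2$-Sobolev spectral invariance for type $(\rho,\delta)$, and find the optimal regularity of the inverse for type $(0,0)$.

## 1. Results

Symbols take values in square matrices of a fixed size. We write $e_\xi(x)=e^{ix\cdot\xi}$, $C^s_*=B^s_{\infty,\infty}(\mathbb R^n)$ and $H^s_q=F^s_{q,2}(\mathbb R^n)$. For $1<q<\infty$, the last space is the Bessel potential space.

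Let $\tau>0$, $0\le\delta\le\rho\le1$, $\delta<1$ and $N\in\mathbb N_0\cup\{\infty\}$. Put
$$\|g\|_{(\lambda)}=\|g\|_\infty+\lambda^{-\delta\tau}\|g\|_{C^\tau_*},\qquad \tau'=(1-\delta)\tau-(1-\rho)\frac n2 .$$
We say that $p\in C^\tau_*S^m_{\rho,\delta}(N)$ if, for $|\alpha|\le N$, the derivative $\partial_\xi^\alpha p$ is continuous and
$$\|\partial^\alpha_\xi p(\cdot,\xi)\|_{(\langle\xi\rangle)}\le C_\alpha\langle\xi\rangle^{m-\rho|\alpha|}.$$
Throughout, $P=p(x,D)$.

### Previous results

For smooth symbols, spectral invariance goes back to Beals [3] and Ueberberg [12]. The best non-smooth results I know are due to Abels and Pfeuffer. They assume $\tau\notin\mathbb N$.

* **[1, Theorem 5.10].** Let $p\in C^\tau_*S^0_{1,0}(N)$, and let $P$ be invertible on some $H^s_q$ with $|s|<\tau$, $1<q<\infty$. Suppose that integers $k>n/q$ and $M\geq0$ satisfy
$$k+M\le\lfloor\tau\rfloor-n-2,\qquad M<N-n-2-\max(n/2,n/q).$$
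Then $P^{-1}$ has a symbol in $W^{k,q}_{uloc}S^0_{1,0}(M)\subset C_*^{k-n/q}S^0_{1,0}(M)$. If also $M>n/\tilde q$ with $1<\tilde q\le2$, then $P$ is invertible on $L^r$ for $\tilde q\le r<\infty$.

* **[1, Theorem 5.1].** Let $p\in C^\tau_*S^0_{0,0}(\infty)$, let $P$ be invertible on $L^2$, and let $k$ be an integer with $n/2<k<\tau-n/2$. Then $P^{-1}$ has a symbol in $W^{k,2}_{uloc}S^0_{0,0}(\infty)$. This gives Hölder regularity $k-n/2<\tau-n$.

* **[2, Theorem 1.3].** For $\delta<\rho$ and $\tau'>0$, invertibility of $P:H_q^{s+m}\to H^s_q$ is independent of $s\in(-\tau',\tau)$ and $q\in[1,\infty)$, with $q=2$ if $\rho<1$. This requires $\tau>1$, $N=\infty$, and a symbol that is slowly varying, elliptic for large $|x|+|\xi|$, and convergent as $|x|\to\infty$. There is a further uniformity assumption when $\delta>0$. The theorem does not describe the symbol of the inverse.

### New results

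In Theorems A–C, $\rho=1$ and $N>n/2$, so $\tau'=(1-\delta)\tau$. For $1\le q\le\infty$ with $N>n/q$, call the following spaces *admissible*:

* $B^s_{q,r}$, for $-\tau'<s<\tau$ and $1\le r\le\infty$;
* $H^s_q$, for $-\tau'<s<\tau$ and $q<\infty$;
* $B^\tau_{q,\infty}$.

**Theorem A.** Let $m\in\mathbb R$ and $p\in C^\tau_*S^m_{1,\delta}(N)$. If $P:\langle D\rangle^{-m}X\to X$ is invertible for one admissible $X$, then it is invertible for every admissible $X$, and the inverses agree. In particular, for $m=0$ the spectrum of $P$ is the same on all admissible spaces.

In this situation we simply call $P$ *invertible*.

**Theorem B.** Suppose in addition that $m\ge0$ and $P$ is invertible. Then $P^{-1}=b(x,D)$ on $\mathcal S$, where $b(\cdot,\xi)=e_{-\xi}P^{-1}e_\xi$. For $|\alpha|<N-n/2$, the derivative $\partial_\xi^\alpha b$ is continuous and
$$\|\partial_\xi^\alpha b(\cdot,\xi)\|_{C^\sigma_*}\lesssim\langle\xi\rangle^{-m-|\alpha|+\delta\sigma}+\langle\xi\rangle^{\sigma-\tau'}\omega(\xi),\qquad 0<\sigma\le\tau. \tag{1}$$
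Here $\omega(\xi)=\log(2+|\xi|)$ if $m=|\alpha|=0$, and $\omega=1$ otherwise. The supremum norm obeys the same bound with $\sigma=0$. The last term in (1), including the logarithm, is optimal.

**Theorem C.** Let $m\ge0$, $\sigma>0$ and $M\in\mathbb N_0$. Every invertible operator with symbol in $C^\tau_*S^m_{1,\delta}(N)$ has an inverse with symbol in $C^\sigma_*S^{-m}_{1,\delta}(M)$ **if and only if**
$$\sigma<\tau,\qquad m+M\le(1-\delta)(\tau-\sigma),\qquad M<N-\frac n2. \tag{2}$$

For $m=\delta=0$, the conditions are $\sigma<\tau$, $\sigma+M\le\tau$ and $M<N-n/2$. Since $C^\sigma_*\subset W^{k,q}_{uloc}$ for $\sigma>k$, Theorems A and C contain [1, Theorem 5.10] and replace its losses by the optimal ones.

**Theorem D.** Let $0\le\delta\le\rho<1$, $\tau'>0$, $N>n/2$ and $p\in C^\tau_*S^m_{\rho,\delta}(N)$.

1. Invertibility of $P:H_2^{s+m}\to H_2^s$ is independent of $s\in(-\tau',\tau)$.
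2. If $m=\rho=\delta=0$, $N=\infty$ and $P$ is invertible on $L^2$, then $P^{-1}$ has a symbol in $C_*^{\tau-n/2}S^0_{0,0}(\infty)$. The exponent $\tau-n/2$ is optimal.

Theorems A and D(1) remove all the additional hypotheses of [2, Theorem 1.3] listed above. Theorem D(2) sharpens [1, Theorem 5.1].

The dyadic estimates below follow the methods of Marschall [6] and Taylor [9]. Localizing at a large scale and changing the exponent in small steps are ideas from the theory of localized matrices; see Sjöstrand [8] and Tessera [10]. Differentiating a conjugated inverse is a form of Beals's commutator method. The sharp estimate (1) comes from the decomposition in Lemma 5.

## 2. Preliminaries

Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$, $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Put $\varphi_0=\chi$ and $\varphi_j=\chi(2^{-j}\cdot)-\chi(2^{1-j}\cdot)$ for $j\geq1$. Write
$$S_j=\chi(2^{-j}D),\qquad\Delta_j=\varphi_j(D),\qquad\tilde\Delta_j=\sum_{|i-j|\le3}\Delta_i,\qquad E^s_q=B^s_{q,\infty}.$$
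A superscript $x$ indicates action on the $x$-variable of a symbol.

We use the usual embeddings and lifting properties of Besov and Triebel–Lizorkin spaces, and the following standard facts [4, 9, 11].

* For $0<s<1$, an equivalent norm on $B^s_{q,r}$ is
$$\|f\|_q+\big\||h|^{-s}\|f(\cdot+h)-f\|_q\big\|_{L^r(|h|\le1,\,dh/|h|^n)}.$$
* For $0<s<s_1$, one has $(L^q,B^{s_1}_{q,r_1})_{s/s_1,r}=B^s_{q,r}$. In particular, $\|g\|_{C^s_*}\lesssim\lambda^{\delta s}\|g\|_{(\lambda)}$ for $0\le s\le\tau$.
* For $s>0$ and smooth $F$,
$$\|fg\|_{C^s_*}\lesssim\|f\|_\infty\|g\|_{C^s_*}+\|f\|_{C^s_*}\|g\|_\infty,\qquad \|F(f)\|_{C^s_*}\le C(F,\|f\|_\infty)(1+\|f\|_{C^s_*}).$$

Thus $\|fg\|_{(\lambda)}\lesssim\|f\|_{(\lambda)}\|g\|_{(\lambda)}$ uniformly in $\lambda\ge1$, and
$$\|e_\xi f\|_{C^s_*}\lesssim\langle\xi\rangle^s\|f\|_\infty+\|f\|_{C^s_*}\qquad(s\ge0). \tag{3}$$

In Sections 2–4 we may assume $N<\infty$.

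**Lemma 1.** Suppose that $a(x,\xi)=0$ for $|\xi|\ge VR$, and that $\partial^\alpha_\xi a$ is continuous with $|\partial^\alpha_\xi a|\le AR^{-|\alpha|}$ for $|\alpha|\le N$. Let $K_a(x,\cdot)$ be the inverse Fourier transform of $a(x,\cdot)$, so that
$$a(x,D)u(x)=\int K_a(x,z)u(x-z)\,dz.$$
If $1\le t\le2$, $\theta\ge0$ and $(N-\theta)t>n$, then
$$\int|K_a(x,z)|\langle Rz\rangle^\theta|u(x-z)|\,dz\lesssim AV^{n/t}\mathcal M_Ru(x),$$
where
$$\mathcal M_Ru=\big(R^n\langle R\,\cdot\rangle^{-(N-\theta)t}*|u|^t\big)^{1/t}.$$
The operator $\mathcal M_R$ is bounded on $L^q$ for $t\le q\le\infty$, uniformly in $R$.

*Proof.* Hausdorff–Young, applied to each $\partial^\alpha_\xi a(x,\cdot)$, gives $\|\langle R\,\cdot\rangle^NK_a(x,\cdot)\|_{t'}\lesssim A(VR)^{n/t}$. Hölder's inequality gives the first assertion. Young's inequality on $L^{q/t}$ gives the second. ∎

Put
$$c_{jk}=2^{(\tau-\tau')k-\tau\max(j,k)}.$$
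For $0<\varepsilon<\tau'$, summing the geometric series over $k<j$ and $k\ge j$ gives
$$\begin{aligned}\sum_kc_{jk}2^{-sk}&\lesssim2^{-(s+\varepsilon)j}&&(-\tau'<s\le\tau-\varepsilon),\\ \sum_kc_{kj}2^{-sk}&\lesssim2^{-(s+\varepsilon)j}&&(-\tau<s\le\tau'-\varepsilon).\end{aligned} \tag{4}$$

Until Section 6, let $\rho=1$ and $\Sigma=C^\tau_*S^0_{1,\delta}(N)$. Since we compare only finitely many admissible spaces at a time, we may fix $t\in[1,2]$ with $Nt>n$ and consider only $q\in[t,\infty]$. Fix
$$0<\theta<\min(1,\tau,N-n/t),\qquad\varepsilon=(1-\delta)\theta<\tau'.$$

Call an operator *regularizing* if it is bounded $E^s_q\to E^{s+\varepsilon}_q$ for all these $q$ and all $-\tau'<s\le\tau-\varepsilon$. If $X$ is admissible, with smoothness $s$ and exponent $q$, there is $s_1<s$ in this range such that
$$E_q^{s_1+\varepsilon}\subset X\subset E_q^{s_1}. \tag{5}$$
Hence regularizing operators are bounded on $X$.

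For $p\in\Sigma$, put $p_k=p\varphi_k$, $P_k=p_k(x,D)=P_k\tilde\Delta_k$ and $K_k=K_{p_k}$. On every admissible space, $P$ is defined by the same series $Pu=\sum_kP_k\tilde\Delta_ku$. Split it as
$$P=P^d+P^o,\qquad P^d=\sum_k\tilde\Delta_kP_k,\qquad P^o=\sum_{|j-k|>3}\Delta_jP_k.$$

**Lemma 2.** The operator $P^o$ is regularizing, and $P$ is bounded on every admissible space.

*Proof.* By Lemma 1, $\|P_k\|_{L^q\to L^q}\lesssim1$, and $(\Delta_l^xp_k)(x,D)$ has norm $O(2^{\tau(\delta k-l)})$ on $L^q$. Functions in the range of the latter operator have Fourier support in $\operatorname{supp}\varphi_l+\operatorname{supp}\varphi_k$. So for $|j-k|>3$, only $l\ge\max(j,k)-3$ contribute to $\Delta_jP_k$, and
$$\|\Delta_jP_k\|_{L^q\to L^q}\lesssim c_{jk}\qquad(|j-k|>3). \tag{6}$$
By (4), $P^o$ is regularizing. The uniform bound on $P_k$ shows that $P^d$ is bounded on Besov spaces.

For $H^s_q$, choose $v<\min(q,2)$ with $Nv>n$. Let $u_k=\tilde\Delta_ku$, and let $\mathsf M$ be the Hardy–Littlewood maximal operator. Lemma 1, with exponent $\max(v,1)$ and $\theta=0$, gives
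$$|\Delta_j\tilde\Delta_kP_ku|\lesssim\mathcal M_{2^k}u_k\lesssim(\mathsf M|u_k|^v)^{1/v}.$$
When $v<1$, the last step uses Peetre's inequality $|u_k(x-z)|\lesssim\langle2^kz\rangle^{n/v}(\mathsf M|u_k|^v(x))^{1/v}$. The left side vanishes for $|j-k|>4$. The Fefferman–Stein maximal inequality on $L^{q/v}(\ell^{2/v})$ now bounds $P^d$ on $H^s_q$. Both inequalities are in [11]. ∎

**Lemma 3.** If $g,p\in\Sigma$ and $G=g(x,D)$, then $GP-(gp)(x,D)$ is regularizing.

*Proof.* The operator $GP^o$ is regularizing, and
$$GP^d-(gp)(x,D)=\sum_kY_k,\qquad Y_k=G\tilde\Delta_kP_k-(gp_k)(x,D)=Y_k\tilde\Delta_k .$$
By (6) for $g$ and $gp$, we have $\|\Delta_jY_k\|_{L^q\to L^q}\lesssim c_{jk}$ for $|j-k|>6$. It remains to prove $\|Y_k\|_{L^q\to L^q}\lesssim2^{-k\varepsilon}$.

If $\tilde K_k$ is the kernel of $G\tilde\Delta_k$, then
$$Y_ku(x)=\iint\tilde K_k(x,z)\big[K_k(x-z,z')-K_k(x,z')\big]u(x-z-z')\,dz'dz.$$
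For fixed $x,z$, the multiplier $p_k(x-z,\cdot)-p_k(x,\cdot)$ satisfies Lemma 1 with $R=2^k$ and
$$A\lesssim(2^{\delta k}|z|)^\theta\le2^{-k\varepsilon}\langle2^kz\rangle^\theta.$$
Two applications of that lemma give $|Y_ku|\lesssim2^{-k\varepsilon}\mathcal M_{2^k}\mathcal M_{2^k}u$. ∎

## 3. Proof of Theorem A

Replacing $p$ by $p\langle\xi\rangle^{-m}$, we assume $m=0$. Let $P$ be invertible on an admissible space $X$ of smoothness $s$ and exponent $q$.

### Step 1. Ellipticity

Fix $\phi\ne0$ with $\hat\phi\in C_c^\infty(B(0,1))$. Given $x_0,\xi_0$ and a unit vector $v$, put
$$\lambda=|\xi_0|,\qquad R=\lambda^{(1+\delta)/2},\qquad u(x)=e_{\xi_0}(x)\phi(R(x-x_0))v.$$
For large $\lambda$, the symbol $(p(x,\xi_0+\eta)-p(x,\xi_0))\chi(\eta/R)$ satisfies Lemma 1 with $A\lesssim R/\lambda$. Also $|p(x,\xi_0)-p(x_0,\xi_0)|\lesssim(\lambda^\delta|x-x_0|)^\theta$. Therefore
$$\|Pu-p(x_0,\xi_0)u\|_q\lesssim\big(R/\lambda+(\lambda^\delta/R)^\theta\big)\|u\|_q=o(\|u\|_q)$$
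as $\lambda\to\infty$, uniformly in the other parameters.

On functions with Fourier support in $\lambda/C\le|\xi|\le C\lambda$, we have $\|\cdot\|_X\approx\lambda^s\|\cdot\|_q$. Both $u$ and $P^du$ are such functions. Since $P^o$ is regularizing,
$$\|P^ou\|_q\lesssim\|u\|_{E_q^{-\varepsilon/2}}=o(\|u\|_q),$$
and (5) gives $\|P^ou\|_X=o(\|u\|_X)$. It follows that $\|Pu-p(x_0,\xi_0)u\|_X=o(\|u\|_X)$. As $P$ is bounded below, $|p(x_0,\xi_0)v|\ge c>0$ for large $|\xi_0|$.

The composition estimate of Section 2 now gives
$$\|p(\cdot,\xi)^{-1}\|_{(\langle\xi\rangle)}\lesssim1\qquad(|\xi|\ge C). \tag{7}$$
By Leibniz's rule, $g=(1-\chi(\xi/C))p^{-1}\in\Sigma$. With $G=g(x,D)$, Lemma 3 yields
$$GP=I-Q_1,\qquad PG=I-Q_2,$$
where $Q_1,Q_2$ are regularizing.

### Step 2. Invertibility depends only on $q$

Let $Y$ be any admissible space, with exponent $q$, and put $E=E^\tau_q\subset Y$. For large $k$, both $Q_1^k$ and $Q_2^k$ map $Y$ into $E$. On $Y$,
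$$u=\sum_{i<k}Q_1^iGPu+Q_1^ku,\qquad f=PG\sum_{i<k}Q_2^if+Q_2^kf.$$
The first identity shows that $u\in Y$ and $Pu\in E$ imply $u\in E$. So the kernels on $Y$ and $E$ agree, and surjectivity on $Y$ implies surjectivity on $E$. The second identity gives the converse implication.

Thus $P$ is invertible on $Y$ exactly when it is invertible on $E^\tau_q$. We then say that $P$ is *invertible at $q$*.

### Step 3. Changing $q$

Suppose that $P$ is invertible at $q_0$, with inverse $P^{-1}$. Let $q_1\in[t,\infty]$ satisfy
$$d:=n|1/q_0-1/q_1|<\varepsilon/8.$$
We show that $P$ is invertible at $q_1$. Finitely many such steps cover $[t,\infty]$.

Put
$$W=B^{\varepsilon/4}_{q_1,q_1},\qquad W^-=B^{\varepsilon/8}_{q_0,q_0},\qquad W^+=B^{3\varepsilon/8}_{q_0,q_0}.$$
On $W^-$ we have $P^{-1}=G+T$, where $T=P^{-1}Q_2$. The operator $T$ maps $E^0_{q_0}$ to $E^\varepsilon_{q_0}$, so it is bounded $W^-\to W^+$.

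If $f$ is supported in a ball of radius $CL$, with $L\ge1$, then
$$\|f\|_{W^-}\lesssim L^d\|f\|_W,\qquad\|f\|_W\lesssim L^d\|f\|_{W^+}. \tag{8}$$
Indeed, Sobolev embedding passes to a larger exponent, and Hölder's inequality in the difference norm passes to a smaller one.

Choose a real $\psi\in C_c^\infty$ with $\sum_{\nu\in\mathbb Z^n}\psi(x-\nu)^2=1$, and put $\psi_\nu(x)=\psi(x/L-\nu)$. For $0<s<1$, the difference norm and bounded overlap give, uniformly in $L\geq1$,
$$\|(\psi_\nu f)_\nu\|_{\ell^q(B^s_{q,q})}\lesssim\|f\|_{B^s_{q,q}},\qquad\Big\|\sum_\nu f_\nu\Big\|_{B^s_{q,q}}\lesssim\|(f_\nu)_\nu\|_{\ell^q(B^s_{q,q})}, \tag{9}$$
provided $\operatorname{supp}f_\nu\subset B(L\nu,CL)$. The first inequality holds with any fixed test function in place of $\psi$.

Let $\tilde P=\sum_\nu\psi_\nu P\psi_\nu$. We claim that for $t\le q\le\infty$ and $0<s\le\varepsilon/2$,
$$\|P-\tilde P\|_{\mathcal L(B^s_{q,q})}+\sup_\nu\|[P,\psi_\nu]\|_{\mathcal L(B^s_{q,q})}\lesssim L^{-\theta/2}. \tag{10}$$
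Both operators have the form
$$u\mapsto\sum_k\int K_k(x,z)\kappa(x,x-z)u(x-z)\,dz,$$
with $\kappa(x,y)=1-\sum_\nu\psi_\nu(x)\psi_\nu(y)$ and $\kappa(x,y)=\psi_\nu(y)-\psi_\nu(x)$, respectively. In both cases
$$|\kappa(x,x-z)|\lesssim\min(1,|z|/L)\le L^{-\theta}2^{-k\theta}\langle2^kz\rangle^\theta.$$
By Lemma 1, their norms on $L^q$ are $O(L^{-\theta})$. By Lemma 2 and (9), their norms on $B^\varepsilon_{q,q}$ are $O(1)$. Interpolation proves (10).

Consequently the operators
$$Z_\nu=\tilde P\psi_\nu-\psi_\nu P,\qquad Z'_\nu=\psi_\nu\tilde P-P\psi_\nu$$
have norm $O(L^{-\theta/2})$ on $W$ and $W^\pm$. Choose $\tilde\psi\in C_c^\infty$ equal to one on a sufficiently large ball, and put $\tilde\psi_\nu(x)=\tilde\psi(x/L-\nu)$. Then $\tilde\psi_\nu\psi_\nu=\psi_\nu$, $\tilde\psi_\nu Z_\nu=Z_\nu$ and $Z'_\nu\tilde\psi_\nu=Z'_\nu$.

Let $U_\nu$ stand for $\psi_\nu$ or $Z_\nu$, and $V_\nu$ for $\psi_\nu$ or $Z'_\nu$. Let $A_1,A_2$ bound their respective norms on $W$ and $W^\pm$. For $f\in W$, we have $V_\nu f=V_\nu\tilde\psi_\nu f\in W\cap W^-$, and (8) gives
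$$\|U_\nu GV_\nu f\|_W\lesssim A_1A_2\|\tilde\psi_\nu f\|_W,$$
$$\|U_\nu TV_\nu f\|_W\lesssim L^d\|U_\nu TV_\nu f\|_{W^+}\lesssim A_1A_2L^{2d}\|\tilde\psi_\nu f\|_W.$$
By (9), the locally finite sum $\sum_\nu U_\nu P^{-1}V_\nu$ has norm $O(A_1A_2L^{2d})$ on $W$.

In particular, $B=\sum_\nu\psi_\nu P^{-1}\psi_\nu$ has norm $O(L^{2d})$ on $W$. Moreover,
$$\tilde PB=I+\sum_\nu Z_\nu P^{-1}\psi_\nu,\qquad B\tilde P=I+\sum_\nu\psi_\nu P^{-1}Z'_\nu.$$
Together with (10), this gives
$$\|PB-I\|_{\mathcal L(W)}+\|BP-I\|_{\mathcal L(W)}\lesssim L^{2d-\theta/2}.$$
The exponent is negative. For large $L$, both $PB$ and $BP$ are invertible on $W$, and hence so is $P$.

### Step 4. The inverses agree

Suppose $Pu_0=Pu_1$, with $u_0,u_1$ in admissible spaces. Then $u_0-u_1=Q_1^k(u_0-u_1)$ for every $k$. Iterating the embedding $E^\tau_q\subset E^{\tau-\varepsilon}_{\tilde q}$, where $n/\tilde q=(n/q-\varepsilon)_+$, shows that a high power of $Q_1$ maps both spaces into $C^\tau_*$. Since $P$ is injective there, $u_0=u_1$. ∎

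## 4. Proof of Theorem B

First let $m=0$. Fix an integer $0\le M<N-n/2$, and let $|\alpha|\le M$ throughout. Operators act on matrices column by column. Put $P^{(\alpha)}=(\partial_\xi^\alpha p)(x,D)$. By Theorem A, and by Lemma 2 with $N-|\alpha|$ in place of $N$, the maps
$$P^{-1}:C^s_*\to C^s_*,\qquad P^{(\alpha)}:C_*^{s-|\alpha|}\to C^s_*\qquad(0\le s\le\tau) \tag{11}$$
are bounded.

### 4.1. The symbol and its derivatives

For an operator $A$, write $A[\xi]=e_{-\xi}Ae_\xi$. We claim that $\xi\mapsto P[\xi]$ is $C^M$ with values in $\mathcal L(C_*^{\tau/2})$, with derivatives $P^{(\alpha)}[\xi]$.

For $u\in C_*^{\tau/2}$,
$$P^{(\alpha)}[\xi]u(x)=\sum_k\int K_{\varphi_k\partial_\xi^\alpha p}(x,z)e^{-iz\cdot\xi}u(x-z)\,dz,$$
with convergence locally uniform in $\xi$. By Lemma 1, the difference of these expressions at $\xi$ and $\xi'$ has norm $O(|\xi-\xi'|^{\theta'})$ on $L^\infty$, for $0<\theta'<\min(1,N-M-n/2)$. The operators are locally uniformly bounded on $C^\tau_*$. Interpolation gives norm continuity on $C_*^{\tau/2}$.

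If $|\alpha|<M$, differentiate the partial sum over $k\le J$ with respect to $\xi_i$. The result is the partial sum for $\partial_{\xi_i}\partial^\alpha_\xi p$, plus a term in which the derivative falls on $\chi(2^{-J}\cdot)$. That term is $O(2^{-J})\|u\|_\infty$ by Lemma 1. So the derivative formula holds pointwise. The fundamental theorem of calculus and norm continuity prove the claim.

Let $\mathbf 1$ be the constant identity matrix. Then $b(\cdot,\xi)=P[\xi]^{-1}\mathbf 1$ is $C^M$ in $\xi$ with values in $C_*^{\tau/2}$. The functions $v_\alpha=e_\xi\partial^\alpha_\xi b(\cdot,\xi)$ satisfy
$$v_0=P^{-1}(e_\xi\mathbf 1),\qquad v_\alpha=-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta P^{-1}P^{(\beta)}v_{\alpha-\beta}\quad(\alpha\neq0). \tag{12}$$

Since $\|v_0\|_{C^\tau_*}\lesssim\langle\xi\rangle^\tau$, the function $b(x,D)f=(2\pi)^{-n}\int v_0\hat f(\xi)\,d\xi$ lies in $C^\tau_*$ for $f\in\mathcal S$. Fubini's theorem for each $P_k$, followed by summation in $k$, gives $Pb(x,D)f=f$. Thus $b$ is the symbol of $P^{-1}$.

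For bounded $\xi$, (1) follows from (11) and (12). From now on $\lambda=|\xi|$ is large.

### 4.2. Solving with an oscillating right-hand side

**Lemma 4.** Let $N_0>n/2$. Suppose that $a(x,\eta)=0$ for $|\eta|\ge2R$, and that $\partial_\eta^\beta a$ is continuous with $\|\partial_\eta^\beta a(\cdot,\eta)\|_{(\lambda)}\le AR^{-|\beta|}$ for $|\beta|\le N_0$. Then
$$\|a(x,D)g\|_{(\lambda)}\lesssim A\|g\|_{(\lambda)},$$
uniformly in $R>0$ and $\lambda\geq1$.

*Proof.* Lemma 1 bounds the supremum norm. The operator $\Delta_{j+4}$ annihilates $(S_j^xa)(x,D)S_jg$. This function differs from $a(x,D)g$ by
$$((1-S^x_j)a)(x,D)g+(S^x_ja)(x,D)(1-S_j)g.$$
By Lemma 1, the supremum norm of this difference is $O(A2^{-j\tau}\lambda^{\delta\tau}\|g\|_{(\lambda)})$. ∎

**Lemma 5.** For $g\in C^\tau_*$ one can write $P^{-1}(e_\xi g)=e_\xi u+r$, where $u$ has Fourier support in $|\eta|\le\lambda/8$ and
$$\|u\|_{(\lambda)}\lesssim\|g\|_{(\lambda)},\qquad\|r\|_{C^s_*}\lesssim\lambda^{s-\tau'}\|g\|_{(\lambda)}\quad(0\le s\le\tau).$$

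*Proof.* Let $R=c_0\lambda$ with $0<c_0\le1/16$, and put
$$a(x,\eta)=\big(p(x,\xi+\eta)-p(x,\xi)\big)\chi(\eta/R).$$
Lemma 4 applies with $A\le Cc_0$, where $C$ is independent of $c_0$ and $\xi$. Fix $c_0$ small. By (7) and a Neumann series, the equation
$$p(\cdot,\xi)w+a(x,D)w=g$$
has a solution with $\|w\|_{(\lambda)}\lesssim\|g\|_{(\lambda)}$.

Set $u=\chi(D/R)w$ and $h=p(\cdot,\xi)(w-u)$. Then
$$P(e_\xi u)=e_\xi\big(a(x,D)w+p(\cdot,\xi)u\big)=e_\xi(g-h).$$
Furthermore,
$$\|h\|_\infty\lesssim\lambda^{-\tau}\|w\|_{C^\tau_*}\lesssim\lambda^{-\tau'}\|g\|_{(\lambda)},\qquad\|h\|_{C^\tau_*}\lesssim\lambda^{\tau-\tau'}\|g\|_{(\lambda)}.$$
Interpolation, (3) and (11) give the stated bound for $r=P^{-1}(e_\xi h)$. ∎

### 4.3. The estimates

We prove by induction that $v_\alpha=e_\xi u_\alpha+r_\alpha$, where $u_\alpha$ has Fourier support in $|\eta|\le\lambda/8$ and
$$\|u_\alpha\|_{(\lambda)}\lesssim\lambda^{-|\alpha|},\qquad\|r_\alpha\|_{C^s_*}\lesssim\lambda^{(s-|\alpha|)_+-\tau'}\quad(0\le s\le\tau). \tag{13}$$
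For $\alpha=0$ this is Lemma 5.

Consider a term of (12). Lemma 4, applied to $\partial_\xi^\beta p(x,\xi+\eta)\chi(4\eta/\lambda)$, gives
$$P^{(\beta)}(e_\xi u_{\alpha-\beta})=e_\xi g,\qquad\|g\|_{(\lambda)}\lesssim\lambda^{-|\alpha|}.$$
By Lemma 5, $P^{-1}(e_\xi g)$ has a decomposition satisfying (13). For the other part, (11) gives
$$\|P^{-1}P^{(\beta)}r_{\alpha-\beta}\|_{C^s_*}\lesssim\|r_{\alpha-\beta}\|_{C_*^{(s-|\beta|)_+}}\lesssim\lambda^{(s-|\alpha|)_+-\tau'}.$$
This completes the induction.

Now allow $m\ge0$. Put $\mu=\langle\xi\rangle^{-m}$, and let $v_\alpha$ be the functions above for the order-zero operator $P\mu(D)$. The symbol of $P^{-1}$ is $b(\cdot,\xi)=e_{-\xi}\mu(D)v_0$. The differentiation argument of Section 4.1 also applies to $\mu(D)[\xi]$, so
$$e_\xi\partial_\xi^\alpha b(\cdot,\xi)=\sum_{\beta\le\alpha}\binom\alpha\beta(\partial^\beta\mu)(D)v_{\alpha-\beta}.$$
Use (13), Lemma 4, and the boundedness of $(\partial^\beta\mu)(D):C_*^{s-m-|\beta|}\to C^s_*$. We obtain $\partial^\alpha_\xi b(\cdot,\xi)=u+e_{-\xi}r$, with
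$$\|u\|_{(\lambda)}\lesssim\lambda^{-m-|\alpha|},\qquad\|r\|_{C^s_*}\lesssim\lambda^{(s-m-|\alpha|)_+-\tau'}\quad(0\le s\le\tau).$$
If $m+|\alpha|>0$, a small $s>0$ gives $\|r\|_\infty\lesssim\lambda^{-\tau'}$. Otherwise, $s=0$ and $s=\tau$ give
$$\|r\|_\infty\lesssim\lambda^{-\tau'}\sum_{j\ge0}\min(1,\lambda^\tau2^{-j\tau})\lesssim\lambda^{-\tau'}\log\lambda.$$
Interpolation for $u$, and (3) for $e_{-\xi}r$, prove (1) and its supremum-norm version. Optimality is proved in Section 5.1. ∎

## 5. Proof of Theorem C

Assume (2). For $|\alpha|\le M$,
$$\sigma-\tau'\le-m-|\alpha|+\delta\sigma,\qquad-\tau'<-m-|\alpha|.$$
The first inequality is strict when $m=|\alpha|=0$, which absorbs the logarithm. Sufficiency therefore follows from (1) and its supremum-norm version.

For necessity it is enough to give scalar examples. A continuous, polynomially bounded symbol is determined by its operator, so we need only examine the symbol $b$ of Theorem B.

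### 5.1. The first two conditions, and optimality of (1)

We use a variant of Ching's operator [5]. Let $\mathbf e=(1,0,\dots,0)$ and $\lambda_j=2^{4^j}$. Choose $\phi\in C_c^\infty(B(\mathbf e,1/4))$ equal to one near $\mathbf e$. Put
$$h_j(x)=1+\sum_{\lambda_j^{1/3}\le l\le\lambda_j^{1/2}}\frac{\sin lx_1}{l},\qquad a(x,\xi)=\sum_{j\ge3}\lambda_j^{-\tau'}e^{-i\lambda_jx_1}h_j(x)\phi(\xi/\lambda_j).$$
The partial sums of $\sum l^{-1}\sin lx_1$ are uniformly bounded. Hence $e^{-i\lambda_jx_1}h_j$ is uniformly bounded. Its frequencies are comparable to $\lambda_j$, so its $C^\tau_*$ norm is $O(\lambda_j^\tau)$. Thus $a\in C^\tau_*S^0_{1,\delta}(\infty)$. Write $A=a(x,D)$.

Choose a smooth $\mu>0$ with
$$\mu(\xi)=e^{\xi_1+\dots+\xi_n}\quad(|\xi|\le\tfrac12),\qquad\mu(\xi)=|\xi|^{-m}\big(2+\xi_1/|\xi|\big)\quad(|\xi|\ge1).$$
For small $\gamma>0$, the operator $P=(I-\gamma A)\mu(D)^{-1}$ is invertible. Its symbol $(1-\gamma a)/\mu$ lies in $C^\tau_*S^m_{1,\delta}(\infty)$.

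Let $\xi=\lambda_j\mathbf e+\zeta$ with $\zeta$ small. Then $Ae_\xi=\lambda_j^{-\tau'}e_\zeta h_j$. Each frequency of this function has modulus either at most $1$ or strictly between $\frac54\lambda_{j-1}$ and $\frac34\lambda_j$. Hence $A^2e_\xi=0$, and $P^{-1}e_\xi=\mu(D)(e_\xi+\gamma Ae_\xi)$. Consequently, for every $\alpha$,
$$\partial^\alpha_\xi b(x,\lambda_j\mathbf e)=\partial^\alpha\mu(\lambda_j\mathbf e)+\gamma\lambda_j^{-\tau'}e^{-i\lambda_jx_1}(\partial^\alpha\mu)(D)h_j(x).$$

The first term is constant in $x$, and the second has frequencies comparable to $\lambda_j$. The periodic function $(\partial^\alpha\mu)(D)h_j$ has mean $\partial^\alpha\mu(0)=1$, so its supremum norm is at least $1$. If $m=|\alpha|=0$, its value at the origin is $1-i\sum_l l^{-1}$, whose modulus is comparable to $\log\lambda_j$. Therefore
$$\|\partial_\xi^\alpha b(\cdot,\lambda_j\mathbf e)\|_{C^\sigma_*}\gtrsim\lambda_j^{\sigma-\tau'}\omega(\lambda_j\mathbf e)\qquad\text{for all }\alpha\text{ and }\sigma\geq0.$$
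This proves optimality in Theorem B. Taking $|\alpha|=M$ shows that the first two conditions in (2) are necessary.

### 5.2. The third condition

Let $N<\infty$. It suffices to treat $M=N-\lfloor n/2\rfloor$, the least integer that is at least $N-n/2$.

**Claim.** There is $f\in C^N(\mathbb R^n)$, supported in $[0,1]^n$, such that $z_1^M\check f\notin L^1$.

Otherwise the closed graph theorem gives $\|z_1^M\check f\|_1\le C\|f\|_{C^N}$ for all such $f$. Fix $0\ne\phi\in C_c^\infty((0,1)^n)$. The functions
$$f_R(\xi)=R^{-N}e^{-iR|\xi|^2/2}\phi(\xi),\qquad R\ge1,$$
are bounded in $C^N$. The Fresnel formula gives
$$|\check f_R(Ry)|=(2\pi)^{-n/2}R^{-N-n/2}\big|e^{i|D|^2/(2R)}\phi(y)\big|,$$
and $e^{i|D|^2/(2R)}\phi\to\phi$ in $\mathcal S$ as $R\to\infty$. Since $N-n/2\le M\le N$, we get $\|z_1^M\check f_R\|_\infty\to0$ and $\|z_1^M\check f_R\|_1\ge c>0$ for large $R$.

For $J\in\mathbb N$, consider
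$$f(\xi)=\sum_{\nu\in\{0,\dots,J-1\}^n}J^{-N}f_{R_\nu}(J\xi-\nu).$$
The supports are disjoint, so $\|f\|_{C^N}\lesssim1$. Each summand contributes to $z_1^M\check f$ a function of $L^1$ norm at least $cJ^{M-N}\ge cJ^{-n/2}$, whose supremum norm tends to zero as $R_\nu\to\infty$.

For $F,H\in L^1$,
$$\|F+H\|_1\ge\|F\|_1+\|H\|_1-2\|\min(|F|,|H|)\|_1,$$
and for fixed $F$ the last term tends to zero with $\|H\|_\infty$. Choosing the $R_\nu$ successively large, we obtain $\|z_1^M\check f\|_1\ge cJ^{n/2}/2$. Letting $J\to\infty$ gives a contradiction and proves the claim.

Fix $f$ as in the claim. Since $N>n/2$, we have $\check f\in L^1$. By Fatou's lemma, the functions
$$F_h(z)=h^{-M}(e^{-ihz_1}-1)^M\check f(z)$$
satisfy $\|F_h\|_1\to\infty$ as $h\to0$. The uniform boundedness principle gives $w\in L^\infty$ for which $\int F_h(z)w(-z)\,dz$ is unbounded along a sequence $h\to0$. These integrals are the $M$-th difference quotients at $0$, in direction $\mathbf e$, of
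$$\Phi(\xi)=\int\check f(z)e^{-iz\cdot\xi}w(-z)\,dz=(f(D+\xi)w)(0).$$
Thus $\Phi$ is not $C^M$ near $0$. Replacing $w$ by $S_kw$, with $k$ large, does not change $\Phi$ near $0$. So we may assume that $w$ has compact Fourier support, and in particular that $w\in C_b^\infty$.

As in [1, Example 5.12], we use a product symbol. For small $\gamma>0$ put
$$\mu=\langle\xi\rangle^{-m}+\gamma f,\qquad p(x,\xi)=(1+\gamma w(x))^{-1}\mu(\xi)^{-1}.$$
Then $p\in C^\tau_*S^m_{1,\delta}(N)$, and $P$ has the inverse $\mu(D)(1+\gamma w)$. The symbol of the inverse satisfies
$$b(0,\xi)=\mu(\xi)+\gamma(\langle D+\xi\rangle^{-m}w)(0)+\gamma^2\Phi(\xi).$$
The first term is $C^N$, the second is smooth, and the third is not $C^M$. Hence $b\notin C^\sigma_*S^{-m}_{1,\delta}(M)$. ∎

## 6. Proof of Theorem D

We use Marschall's boundedness theorem ([6]; see [1, Theorems 3.10 and 3.11]): if $0\le\delta\le\rho<1$, $\tau'>0$ and $N>n/2$, then symbols in $C^\tau_*S^0_{\rho,\delta}(N)$ define bounded operators on $H^s_2$ for $-\tau'<s<\tau$. For finite $N$, the closed graph theorem bounds the operator norm by a multiple of the symbol norm.

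### 6.1. Independence of $s$

We may assume $m=0$ and $N<\infty$. Choose $0<\theta<1$ with $\varepsilon=(1-\delta)\theta<\tau'$.

Apply Lemma 1 with $t=2$, $R=2^{\rho k}$ and $V=2^{1+(1-\rho)k}$. The proof of (6) then gives, with the present value of $\tau'$,
$$\|\Delta_jP\Delta_k\|_{L^2\to L^2}\lesssim c_{jk}\qquad(|j-k|>3). \tag{14}$$

The symbol $p_k(x-h,\xi)-p_k(x,\xi)$ has norm $O((2^{\delta k}|h|)^\theta)$ in $C_*^{\tau-\theta}S^0_{\rho,\delta}(N)$. Marschall's theorem applies to this class because $\varepsilon<\tau'$. So the commutator of $P_k$ with translation by $h$ has norm $O((2^{\delta k}|h|)^\theta)$ on $L^2$. Integration against $\check\varphi_j(h)$ gives
$$\|[\Delta_j,P]\Delta_k\|_{L^2\to L^2}\lesssim2^{-j\varepsilon}\qquad(|j-k|\le3).$$
With (14) and (4), this yields $\|[\Delta_j,P]\|_{L^2\to L^2}\lesssim2^{-j\varepsilon}$. The same bound follows for $P^*$.

Let $(A,s_-,s_+)$ be either $(P,-\tau',\tau)$ or $(P^*,-\tau,\tau')$. The commutator bound, (14) or its adjoint, and (4) give
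$$\|[\Delta_j,A]u\|_2\lesssim2^{-j(s+\varepsilon)}\|u\|_{E^s_2}\qquad(s_-<s\le s_+-\varepsilon). \tag{15}$$
Since $A$ is bounded on $L^2$, it is therefore also bounded on $E_2^{s_+}$.

Suppose that $A$ is invertible on $H_2^{s_0}$, where $s_-<s_0<s_+$. By (14), and by (4) with $s=-s_0$ and a sufficiently small gain in place of $\varepsilon$,
$$\sum_{|i-j|>4}2^{is_0}\|\Delta_iA\Delta_ju\|_2\le o(1)\,2^{js_0}\|\Delta_ju\|_2\qquad(j\to\infty).$$
The lower bound for $A$ on $H_2^{s_0}$ thus implies $\|\Delta_ju\|_2\lesssim\|A\Delta_ju\|_2$ for large $j$. By (15),
$$\|\Delta_ju\|_2\lesssim\|\Delta_jAu\|_2+2^{-j(s+\varepsilon)}\|u\|_{E^s_2}\qquad(s_-<s\le s_+-\varepsilon). \tag{16}$$
For the remaining finitely many $j$, this inequality is trivial.

Let $Y=H^{s_1}_2$ with $s_0<s_1<s_+$, or let $Y=E_2^{s_+}$. Finitely many applications of (16) show that $u\in H^{s_0}_2$ and $Au\in Y$ imply $u\in Y$. So $A$ is invertible on $Y$.

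Taking $A=P$ covers all larger Sobolev exponents. Taking $A=P^*$ and dualizing covers all smaller ones. This proves part 1.

### 6.2. The inverse for type $(0,0)$

Let $Y=E_2^\tau\subset C_*^{\tau-n/2}$. The operator $P[\xi]$ has symbol $p(x,\xi+\eta)$. For finite $N_0>n/2$, this symbol is a smooth function of $\xi$ with values in $C^\tau_*S^0_{0,0}(N_0)$, and all its derivatives are bounded. Also, $\|P[\xi]^{-1}\|_{L^2\to L^2}$ is independent of $\xi$.

For $s_0=0$, the constants in Section 6.1 depend only on the symbol norm and the $L^2$ norm of the inverse. Hence $T(\xi)=P[\xi]^{-1}$ is uniformly bounded on $Y$. Differentiating the inverse shows that $T$ is smooth with values in $\mathcal L(Y)$, with all derivatives bounded.

Choose $\psi\in C_c^\infty$ whose translates $\psi_\nu=\psi(\cdot-\nu)$, $\nu\in\mathbb Z^n$, sum to one. Since $T(\xi+\zeta)=e_{-\zeta}T(\xi)e_\zeta$,
$$e^{-i\zeta\cdot(x-\nu)}\,\partial^\alpha T(\xi)\psi_\nu=\partial^\alpha T(\xi+\zeta)\big(e^{-i\zeta\cdot(x-\nu)}\psi_\nu\big).$$
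Differentiation at $\zeta=0$ shows that $(x-\nu)^\beta\partial^\alpha T(\xi)\psi_\nu$ is bounded in $Y$, uniformly in $\xi$ and $\nu$, for each $\alpha,\beta$. Consequently
$$\|\psi_{\nu'}\,\partial^\alpha T(\xi)\psi_\nu\|_{C_*^{\tau-n/2}}\lesssim\langle\nu-\nu'\rangle^{-2n}.$$
For $\sigma>0$, one has $\|f\|_{C^\sigma_*}\approx\sup_{\nu'}\|\psi_{\nu'}f\|_{C^\sigma_*}$. It follows that
$$b(\cdot,\xi)=\sum_\nu T(\xi)(\psi_\nu\mathbf 1)$$
belongs to $C_*^{\tau-n/2}S^0_{0,0}(\infty)$.

For $f\in\mathcal S$, Fourier inversion gives
$$P^{-1}(\psi_\nu f)=(2\pi)^{-n}\int e_\xi\,T(\xi)(\psi_\nu\mathbf 1)\,\hat f(\xi)\,d\xi.$$
Summing over $\nu$ yields $P^{-1}f=b(x,D)f$.

To prove optimality, let $\Gamma_j=\mathbb Z^n\cap[2^j,2^{j+1})^n$ for $j\geq0$. Tensor products of Rudin–Shapiro polynomials [7] provide signs $\epsilon_k=\pm1$ with $\|\sum_{k\in\Gamma_j}\epsilon_ke_k\|_\infty\lesssim2^{jn/2}$. Put
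$$w=\sum_j2^{-j(\tau+n/2)}\sum_{k\in\Gamma_j}\epsilon_ke_k,\qquad\mu(\xi)=2+\sum_j\sum_{k\in\Gamma_j}\epsilon_k\chi(8(\xi-k)).$$
Then $w\in C^\tau_*$, $\mu\in C_b^\infty$ and $1\le\mu\le3$. For small $\gamma>0$, the operator $P=(1+\gamma w)^{-1}\mu(D)^{-1}$ satisfies the hypotheses of part 2. The symbol of its inverse satisfies
$$b(\cdot,0)=\mu(D)(1+\gamma w)=2+2\gamma w+\gamma\sum_j2^{-j(\tau+n/2)}\sum_{k\in\Gamma_j}e_k.$$
The last series has nonnegative Fourier coefficients. Its $j$-th block has frequencies comparable to $2^j$ and value $2^{-j(\tau-n/2)}$ at the origin. Since $w\in C^\tau_*$, it follows that $b(\cdot,0)\notin C^\sigma_*$ for every $\sigma>\tau-n/2$. ∎
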